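\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aop}{\mathcal{A}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the size of removable asymptotic singularities of minimal type PDEs on a Cartan-Hadamard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an $n$-dimensional Cartan-Hadamard manifold with sectional curvature $K\le -a^2<0$, bounded from below if $n\ge 3$. Suppose that an entire solution of
$$\dv\left(\frac{\Aop(|\nabla u|)}{|\nabla u|}\nabla u\right)=0$$
attains continuous data on $\partial_\infty M$ outside a set $E$. We ask how large $E$ can be if the data are to be attained on $E$ as well. Bonorino and Ripoll treated finite sets, when $n=2$ or $M=\Hn$, under an integral condition on $\Aop$. We prove that, in every dimension and for every bounded $\Aop$ in their class, all sets of Hausdorff dimension less than $(n-1)/2$ are removable. No growth condition is imposed on $u$.

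The bound is optimal, endpoint included: in $\Hn$, for each $n\ge2$, we construct an operator of this type with a non removable compact set of dimension exactly $(n-1)/2$. For the minimal graph equation we obtain a larger bound, which exceeds $n-2$.
\end{abstract}

\section{Introduction}

Throughout the paper $M$ is a Cartan-Hadamard manifold of dimension $n\ge 2$ with sectional curvature $K\le -a^2<0$. We write $\partial_\infty M$ for its asymptotic boundary and give $\bar M=M\cup\partial_\infty M$ the cone topology. Fix $o\in M$ and put $r=\dist(o,\cdot)$. The Gromov product $(x|y)=\frac12(r(x)+r(y)-\dist(x,y))$ extends continuously to $\bar M\times\bar M$, with values in $[0,\infty]$, and $e^{-a(\xi|\xi')}$ is a distance on $\partial_\infty M$ (see \cite{Bo}). The Hausdorff dimension $\dim_H$ refers to this distance and does not depend on $o$. In $\Hn$, with $a=1$, it is the usual Hausdorff dimension on the round sphere.

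The asymptotic Dirichlet problem asks for an entire solution of a PDE with prescribed continuous values on $\partial_\infty M$. When the curvature is negatively pinched it is solvable for many quasi-linear equations (see \cite{RT}, \cite{CHR}). We work with the class $\mathcal S$, considered in \cite{RT} and \cite{BR}, of the operators
\begin{equation}\label{Q}
\mathcal Q(u)=\dv\left(\frac{\Aop(|\nabla u|)}{|\nabla u|}\nabla u\right),
\end{equation}
where $\Aop\in C^1[0,\infty)$ and, for some $p\ge1$ and $C,D,q>0$,
\begin{equation}\label{A}
\left.\begin{array}{l}
\Aop(0)=0,\quad \Aop'(s)>0\ \text{ and }\ \Aop(s)\le C(s^{p-1}+1)\ \text{ for } s>0,\\[2pt]
\Aop(s)\ge Ds^q\ \text{ for small } s.
\end{array}\right\}
\end{equation}
The choices $\Aop(s)=s^{p-1}$ and $\Aop(s)=s/\sqrt{1+s^2}$ give the $p$-Laplacian and the minimal graph operator. By a solution we mean a locally Lipschitz weak solution of $\mathcal Q(u)=0$.

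We call a set $E\subset\partial_\infty M$ \emph{removable} for $\mathcal Q$ if the following holds. Whenever $\phi\in C^0(\partial_\infty M)$ and $u$ is a solution in $M$ with
$$\lim_{x\to\xi}u(x)=\phi(\xi)\quad\text{for all }\xi\in\partial_\infty M\setminus E,$$
the same is true for all $\xi\in E$, so that $u\in C^0(\bar M)$. We do not require $E$ to be closed, nor $u$ to be bounded.

Bonorino and Ripoll \cite[Theorems 1.1 and 1.3]{BR} proved that finite sets are removable when $M$ is a surface with $-b^2\le K\le -a^2$, or $M=\Hn$, provided that $K_0=\sup\Aop$ is finite and
\begin{equation}\label{Sch}
\int_0^{K_0}\frac{\Aop^{-1}(t)}{\sqrt{K_0-t}}\,dt=+\infty .
\end{equation}
This condition provides Scherk type barriers. Their result for minimal graphs over $\Hn$ was extended to prescribed mean curvature equations in \cite{BCKRT}, again for finite sets. Our main theorem covers variable curvature in all dimensions and sets of positive Hausdorff dimension. It does not need \eqref{Sch}, and for surfaces it does not need a lower curvature bound.

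\begin{theorem}\label{main}
Let $M$ be an $n$-dimensional Cartan-Hadamard manifold with $K\le -a^2<0$. If $n\ge3$, assume also that $K\ge -b^2$. Suppose that $\Aop$ satisfies \eqref{A} and is bounded. Then every set $E\subset\partial_\infty M$ with
$$\dim_H E<\frac{n-1}{2}$$
is removable for $\mathcal Q$.
\end{theorem}

The lower curvature bound cannot be omitted when $n=3$: Holopainen and Ripoll \cite[Theorem 2.2]{HR} constructed a Cartan-Hadamard $3$-manifold with $K\le-1$ that carries a nonzero bounded minimal graph tending to $0$ at all points of $\partial_\infty M$ but one. The boundedness of $\Aop$ cannot be omitted either, since by \cite[Theorem 1.4]{BR} no point of $\partial_\infty\Hn$ is removable when $\Aop$ is unbounded. The theorems of \cite{BR} do not cover bounded functions that violate \eqref{Sch}, such as $\Aop(s)=\tanh s$. Theorem \ref{main} settles this case.

\begin{corollary}
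A point of $\partial_\infty\Hn$ is removable for $\mathcal Q\in\mathcal S$ if and only if $\Aop$ is bounded.
\end{corollary}

The proof of Theorem \ref{main} uses neither barriers nor convex sets. It rests on a weighted integral estimate, in the spirit of the maximum principles under volume growth conditions (see \cite{PRS}), which combines the monotonicity of $\Aop$ with the linear isoperimetric inequality of $M$. We mention that the dimension $(n-1)/2$ also appears in the work of Bonorino and Klaser \cite{BK} on bounded solutions of $\Delta u+\lambda u=0$ in domains of $\Hn$, extended to pinched curvature in \cite{CEM}. There it comes from the bottom of the spectrum, and the proofs add up barriers for a linear operator, which is not possible for \eqref{Q}.

Minimal graphs satisfy an additional identity, which lets us go further.

\begin{theorem}\label{minimal}
Suppose that $-b^2\le K\le -a^2<0$, and set
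$$\delta_2=\frac35,\qquad \delta_n=\frac{n-3+\sqrt{(n-1)^2+4}}{2}\quad\text{for } n\ge3 .$$
Then every $E\subset\partial_\infty M$ with $\dim_HE<\delta_n$ is removable for the minimal graph equation. In particular this holds if $\dim_H E\le n-2$.
\end{theorem}

We have not determined the best constant for this particular operator, and we do not claim that $\delta_n$ is optimal. For the class of operators in Theorem \ref{main}, however, our last result shows that the condition on $\dim_HE$ cannot be relaxed, even for bounded solutions and under \eqref{Sch}.

\begin{theorem}\label{sharp}
Let $M=\Hn$, $n\ge2$.
\begin{enumerate}
\item[(a)] Given $\alpha>(n-1)/2$, for every sufficiently large $p$ there are a compact set $E\subset\partial_\infty\Hn$ with $\dim_HE\le\alpha$ and a bounded $p$-harmonic function $u\in C^1(\Hn)$, $u\not\equiv0$, such that $|\nabla u|\le1$ and $u$ tends to $0$ on $\partial_\infty\Hn\setminus E$. Hence $E$ is not removable for any $\mathcal Q\in\mathcal S$ with $\Aop(s)=s^{p-1}$ on $[0,1]$.
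\item[(b)] There are a bounded $\Aop$ satisfying \eqref{A} and \eqref{Sch}, a compact set $E\subset\partial_\infty\Hn$ with $\dim_HE=(n-1)/2$, and a bounded Lipschitz solution $u\not\equiv 0$ that tends to $0$ on $\partial_\infty\Hn\setminus E$. Hence $E$ is not removable for this operator.
\end{enumerate}
\end{theorem}

The examples are obtained by iterating a periodic block on widely separated scales, with a stopping rule. This scheme goes back to Wolff's work \cite{W} on the $p$-Laplacian in the Euclidean half-plane. The block that we use is specific to hyperbolic space.

\section{Proof of the theorems}

We rescale the metric and $u$ by the same factor so that $a=1$, and we write
$$h=n-1,\qquad X=\frac{\Aop(|\nabla u|)}{|\nabla u|}\nabla u .$$
In Lemmas \ref{DG} and \ref{crit} and in the proofs of Theorems \ref{main} and \ref{minimal}, $\Aop$ is bounded and we normalize $\sup\Aop=1$. Since $M$ is Gromov hyperbolic, there is a constant $C_0$ with
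\begin{equation}\label{hyp}
(x|z)\ge\min\{(x|y),(y|z)\}-C_0\qquad\text{for }x,y,z\in\bar M .
\end{equation}
We first study the cut-off functions
$$\theta_{\xi,R}(x)=\min\{1,((x|\xi)-R)^+\},\qquad \xi\in\partial_\infty M,\ R\ge0 .$$
They are continuous on $\bar M$, Lipschitz on $M$, and vanish on the ball $B_R(o)$. We call a measure $\mu$ \emph{admissible} if it is the Riemannian volume, or if $K\ge-b^2$ and $\mu$ is absolutely continuous with $\sup_x\mu(B_1(x))<\infty$.

\begin{lemma}\label{cut}
Let $M$ be as in Theorem \ref{main}. There is $N\ge1$ such that, for every $\delta>0$ and every admissible $\mu$,
$$\int_Me^{-\delta r}|\nabla\theta_{\xi,R}|^N\,d\mu\le Ce^{-\delta R},$$
with $C$ independent of $\xi$ and $R$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the ray from $o$ to $\xi$ and let $\beta(x)=\lim_{t\to\infty}(\dist(x,\gamma(t))-t)$ be its Busemann function. Put $s=(r-\beta)/2=(\cdot|\xi)$ and $\ell=(r+\beta)/2$. These functions are nonnegative and their gradients are orthogonal. Moreover $|\nabla s|=\sin(\vartheta/2)$ and $|\nabla\ell|=\cos(\vartheta/2)$, where $\vartheta$ is the angle between $\nabla r$ and $\nabla\beta$. If $l=\dist(x,\gamma(t))$ and $\vartheta_t$ is the angle at $x$ of the triangle $o,x,\gamma(t)$, comparison with $\mathbb H^2$ gives
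$$\cosh t\ge\cosh(r-l)+2\sinh r\,\sinh l\,\sin^2(\vartheta_t/2).$$
Letting $t\to\infty$ we obtain
\begin{equation}\label{grads}
|\nabla s|^2\le\frac{e^{-2\ell}-e^{-2r}}{1-e^{-2r}}\le e^{-2\ell}.
\end{equation}
Almost everywhere, $\nabla\theta_{\xi,R}$ equals $\nabla s$ on $\Omega=\{R<s<R+1\}$ and vanishes outside $\Omega$.

Suppose that $K\ge-b^2$. On $\Omega$ we have $r\ge R$ and, by \eqref{hyp}, $(x|\gamma(R))\ge R-C_0$. Hence $\dist(x,\gamma(R))\le\ell+1+2C_0$, and the integrand is at most $Ce^{-\delta R}e^{-N\dist(x,\gamma(R))}$. By volume comparison, balls of radius $t$ have $\mu$-measure at most $Ce^{hbt}$. So any $N>hb$ will do.

In the remaining case $n=2$ and $\mu$ is the area, and we take $N=1$. Off the complete geodesic containing $\gamma$, the vectors $\nabla r$ and $\nabla\beta$ are independent. Thus, on each side of this geodesic, $\beta$ is strictly monotone along the half circles centered at $o$, and $(s,\ell)$ are coordinates. The area element is $ds\,d\ell/(|\nabla s||\nabla\ell|)$. By \eqref{grads} the integral is at most
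$$2e^{-\delta R}\int_0^\infty e^{-\delta\ell}(1-e^{-2\ell})^{-1/2}\,d\ell ,$$
and the last integral converges.
\end{proof}

From now on $N$ is the exponent of Lemma \ref{cut}. The next lemma is a version of De Giorgi's iteration.

\begin{lemma}\label{DG}
For each $\varepsilon>0$ there is $v>0$ such that, for every solution $u$ and every $y\in M$, the inequality $\vol(\{u>0\}\cap B_1(y))\le v$ implies $u(y)\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $k_i=\varepsilon(1-2^{-i})$, let $B^i$ be the ball of radius $(1+2^{-i})/2$ about $y$, and put $v_i=\vol(\{u>k_i\}\cap B^i)$. Take $w=\min\{(u-k_i)^+,k_{i+1}-k_i\}$ and a cut-off $\zeta$ that equals $1$ on $B^{i+1}$, vanishes outside $B^i$, and has $|\nabla\zeta|\le2^{i+2}$. Then $w|\nabla\zeta|\le2\varepsilon$. Testing the equation with $\zeta w$ gives $\int\zeta\langle X,\nabla w\rangle\le2\varepsilon v_i$. Since $\Aop(1)s\le s\Aop(s)+\Aop(1)$, it follows that $\int|\nabla(\zeta w)|\le Cv_i$ with $C=C(\varepsilon,\Aop)$.

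The Sobolev inequality $\|g\|_{n/(n-1)}\le C_n\|\nabla g\|_1$ holds for compactly supported $g$ on every Cartan-Hadamard manifold \cite{HS}. It yields $v_{i+1}\le(C2^iv_i)^{n/(n-1)}$. Therefore $v_i\to0$ if $v_0$ is small, and then $u\le\varepsilon$ on $B_{1/2}(y)$.
\end{proof}

These two lemmas reduce removability to an integral inequality.

\begin{lemma}\label{crit}
Let $M$ be as in Theorem \ref{main}, let $\delta>0$, and let $\Gamma:\R\to[0,\infty)$ be nondecreasing and positive on $(0,\infty)$. Suppose that for each solution $u$ there are a constant $C$ and an admissible $\mu$ such that
\begin{equation}\label{key}
\int_Me^{-\delta\rho}\chi^N\,\Gamma(u)\le C\int_Me^{-\delta\rho}|\nabla\chi|^N\,d\mu
\end{equation}
for all $\rho=\dist(y,\cdot)$, $y\in M$, and all Lipschitz $\chi:M\to[0,1]$ for which $\{\chi>0,\ u>0\}$ is bounded. Then every $E$ with $\dim_HE<\delta$ is removable.
\end{lemma}

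\begin{proof}
Let $u$ and $\phi$ be as in the definition of removability and let $\xi_0\in E$. We may add constants to $u$ and change its sign. So it suffices to prove that $\phi(\xi_0)<0$ implies $\limsup_{y\to\xi_0}u(y)\le0$.

Choose $R\ge 0$ such that $\phi<0$ on $\{\xi\in\partial_\infty M:(\xi|\xi_0)\ge R\}$, and put $\theta=\theta_{\xi_0,R}$. The points of this set that lie in the closure of $\{u>0\}$ form a compact subset $F$ of $E$. Given $0<\varepsilon<1$, we can cover $F$ by finitely many open subsets $\{(\cdot|\xi_j)>R_j+1\}$ of $\bar M$ with $\sum_je^{-\delta R_j}<\varepsilon$. Let
$$\chi=\big(\theta-\max_j\theta_{\xi_j,R_j}\big)^+,$$
or $\chi=\theta$ if $F$ is empty. A divergent sequence in $\{\chi>0,\ u>0\}$ would accumulate at a point of $F$, but $\chi$ vanishes near $F$. Hence \eqref{key} applies. As $\rho\ge r-r(y)$, Lemma \ref{cut} gives
$$\int_Me^{-\delta\rho}\chi^N\Gamma(u)\le C\int_Me^{-\delta\rho}|\nabla\theta|^Nd\mu+Ce^{\delta r(y)}\varepsilon .$$
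When $\varepsilon\to0$ we have $\min_j R_j\to\infty$, so $\chi\to\theta$ pointwise. By Fatou's lemma, \eqref{key} holds with $\chi=\theta$ and a constant independent of $y$.

Now let $y$ be so close to $\xi_0$ that $(y|\xi_0)>R+2+C_0$. Then $\theta=1$ on $B_1(y)$. If $(x|\xi_0)\le R+1$, then $(x|y)\le R+1+C_0$ by \eqref{hyp}, that is, $\rho(x)\ge r(x)+r(y)-2(R+1+C_0)$. Using Lemma \ref{cut} again,
$$\int_{B_1(y)}\Gamma(u)\le Ce^{-\delta r(y)},$$
with $C$ independent of $y$. So for each $\varepsilon>0$ the volume of $\{u>\varepsilon\}\cap B_1(y)$ tends to $0$ as $y\to\xi_0$. Lemma \ref{DG}, applied to $u-\varepsilon$, gives $\limsup_{y\to\xi_0}u(y)\le2\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $\dim_HE<\delta<\tau<h/2$, and then an integer $k\ge2$ such that
$$c:=\frac{k}{k+1}(h-\tau)-\tau>0 .$$
By \eqref{A}, the function
$$G(z)=\frac k\tau\int_0^z\frac{\Aop^{-1}(t)}{t}\,dt,\qquad 0\le z<1,$$
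is finite and strictly increasing. Let $z:\R\to[0,1]$ be its inverse, extended by $0$ on $(-\infty,0]$, and by $1$ on $[G(1^-),\infty)$ if $G(1^-)<\infty$. Since $\Aop(s)\le Cs$, the function $z$ is Lipschitz. We verify \eqref{key} with $\Gamma=z^{k+1}$ and $\mu=\vol$.

Put $Z=z(u)$. We claim that, almost everywhere,
\begin{equation}\label{mono}
(|X|-Z)\,(k|\nabla Z|-\tau Z)\ge0 .
\end{equation}
Where $0<Z<1$ the second factor equals $\tau Z\big(|\nabla u|/\Aop^{-1}(Z)-1\big)$, which has the sign of $\Aop(|\nabla u|)-Z$. Almost everywhere on $\{Z=0\}$ the second factor vanishes, and almost everywhere on $\{Z=1\}$ both factors are negative. This proves the claim.

Let $\rho$ and $\chi$ be as in Lemma \ref{crit} and put $\varphi=e^{-\delta\rho}\chi^N$. By Young's inequality,
$$|\nabla\varphi|\le\tau\varphi+\mathcal E,\qquad\text{where }\ \mathcal E=C(N,\tau-\delta)\,e^{-\delta\rho}|\nabla\chi|^N .$$
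The function $\varphi Z^k$ has compact support, and $\langle X,\nabla Z\rangle=|X||\nabla Z|$. Testing the equation with $\varphi Z^k$ and then using \eqref{mono}, we get
\begin{equation}\label{one}
\int\mathcal E\ \ge\ \int\varphi Z^{k-1}|X|\,(k|\nabla Z|-\tau Z)\ \ge\ \int\varphi Z^{k}\,(k|\nabla Z|-\tau Z).
\end{equation}
On the other hand $\Delta\rho\ge h$, so $h\int g\le\int|\nabla g|$ for every compactly supported Lipschitz $g\ge0$. For $g=\varphi Z^{k+1}$ this gives
\begin{equation}\label{two}
(h-\tau)\int\varphi Z^{k+1}\le(k+1)\int\varphi Z^k|\nabla Z|+\int\mathcal E .
\end{equation}
From \eqref{one} and \eqref{two} we obtain $c\int\varphi Z^{k+1}\le2\int\mathcal E$, which is \eqref{key}. The theorem now follows from Lemma \ref{crit}. \qed

\subsection{Proof of Theorem \ref{minimal}}

If $n=2$, take $\delta=3/5$ and $\kappa=1$. If $n\ge3$, take $\max\{\dim_HE,n-2\}<\delta<\delta_n$ and $\kappa=2(1+\delta-h)$. In both cases $\delta<h$, $0<\kappa\le1$ and
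$$\frac{\delta^2\kappa^2}{(h-\delta)^2}<4(1+\delta)(\kappa-1+h-\delta).$$
Indeed, for $n=2$ this reads $2.25<2.56$. For $n\ge3$ it is equivalent to $\delta^2+(2-h)\delta-h<0$, that is, to $\delta<\delta_n$. Hence there are $k,\omega>0$ such that
$$c_1:=\kappa-1+h-\delta-\frac{k^2}{4(1+\delta)}>0,\qquad c_2:=k(h-\delta)-\delta\kappa-\omega^2>0 .$$
Put $t_1=2\pi/\omega$ and $\bar t=\min\{t^+,t_1\}$, and define
$$\Gamma(t)=\delta\omega^{-3}(\omega\bar t-\sin\omega\bar t\,),\qquad\psi(t)=\kappa\Gamma(t)+\bar t .$$
Then $\Gamma\in C^2(\R)$, $\Gamma'\ge0$ and $\delta\psi-\Gamma''=(\delta\kappa+\omega^2)\Gamma$.

Let $u$ be a solution of the minimal graph equation; it is smooth. Put $W=\sqrt{1+|\nabla u|^2}$ and $\nu=\langle X,\nabla\rho\rangle$. The tensor $S=W(I-X\otimes X)$ is positive definite and satisfies $S\nabla u=X$. Since $\dv X=0$, we also have $\dv S=\nabla W-\nabla^2u(X)=0$. Consider the vector field
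$$\Xi=\psi(u)X+k\Gamma(u)\nabla\rho+\Gamma'(u)S\nabla\rho ,$$
which vanishes on $\{u\le0\}$. The Hessian comparison $\nabla^2\rho\ge I-\nabla\rho\otimes\nabla\rho$ gives $\dv(S\nabla\rho)\ge W(h-|X|^2+\nu^2)$. Therefore
\begin{align*}
\dv\Xi-\delta\langle\Xi,\nabla\rho\rangle
&\ge W\Big[\psi'|X|^2+\Gamma'\big(k\nu+h-\delta-|X|^2+(1+\delta)\nu^2\big)\Big]\\
&\qquad+k(h-\delta)\Gamma-(\delta\psi-\Gamma'')\nu\\
&\ge W|X|^2\,\mathbf 1_{\{0<u<t_1\}}+c_1W\Gamma'(u)+c_2\Gamma(u).
\end{align*}
We have $|\Xi|\le(\kappa+k)\Gamma+W\Gamma'+\bar u|X|$. On $\{0<u<t_1\}$ we use $u|X|\le u^2+|X|^2$ and $u^2\le C(\Gamma+\Gamma')$, while on $\{u\ge t_1\}$ the function $\Gamma(u)$ is a positive constant. It follows that, for some $c>0$,
$$\dv\Xi-\delta\langle\Xi,\nabla\rho\rangle\ge c\,(|\Xi|+\Gamma(u)).$$
For $\varphi=e^{-\delta\rho}\chi^N$, Young's inequality gives $|\nabla\varphi+\delta\varphi\nabla\rho|\le c\varphi+Ce^{-\delta\rho}|\nabla\chi|^N$. Since $\int\dv(\varphi\,\Xi)=0$, we conclude that
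$$c\int\varphi\,\Gamma(u)\le C\int e^{-\delta\rho}|\nabla\chi|^N|\Xi| .$$
As $W\le1+W|X|^2$, this implies \eqref{key} with $d\mu=(1+W|X|^2\mathbf 1_{\{0<u<t_1\}})\,d\vol$. Finally, test the equation with $\zeta\bar u$, where $\zeta$ is a $1$-Lipschitz cut-off between $B_1(x)$ and $B_2(x)$. This gives $\mu(B_1(x))\le(1+t_1)\vol B_2(x)$. Thus $\mu$ is admissible and Lemma \ref{crit} applies. \qed

\subsection{Proof of Theorem \ref{sharp}}

We construct a bounded subsolution whose support reaches $\partial_\infty\Hn$ in a small set, and then a solution above it.

Write $\Hn=\{(x,t)\in\R^h\times\R\}$ with the metric $dt^2+e^{2t}|dx|^2$. Then $\partial_\infty\Hn=\R^h\cup\{\infty\}$, and $\R^h$ is approached as $t\to+\infty$. The maps $(x,t)\mapsto(e^\tau x,t-\tau)$ are isometries. For $P\ge2$ put
$$\Nop_Pv=\Delta v+(P-2)\frac{\nabla^2v(\nabla v,\nabla v)}{|\nabla v|^2}.$$
At a point where $s=|\nabla v|>0$, the sign of $\mathcal Q(v)$ is that of $\Nop_Pv$ with $P=1+s\Aop'(s)/\Aop(s)$. For the $p$-Laplacian, $P=p$. We shall use three elementary facts.
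\begin{itemize}
\item For a function $F$ of $t$ alone, $\Nop_PF=(P-1)F''+hF'$.
\item For a function $g$ of $x$ alone, $|\nabla g|+|\nabla^2g|\le C(e^{-t}|Dg|+e^{-2t}|D^2g|)$, where $D$ is the Euclidean derivative. We write $[g]=\sup(|Dg|+|D^2g|)$.
\item On the set where $1/8\le|\nabla v|\le4$ and $|\nabla^2v|\le C$, the quantity $\Nop_Pv$ is a Lipschitz function of $(\nabla v,\nabla^2v)$, with constant $C'P$.
\end{itemize}
Constants denoted by $C$ are independent of $p$ and of the parameters $\eta,\varepsilon$ below.

\begin{lemma}\label{block}
For every sufficiently large $p$ there are an integer $\lambda\ge p$ and a Lipschitz function $V$ on $\R^h\times[0,T]$, $T=\log\lambda$, which is $\mathbb Z^h$-periodic in $x$ and satisfies $|V|\le Cp$, with the following properties. Here $f=V(\cdot,T)$.
\begin{enumerate}
\item[(i)] Locally, $V$ is the maximum of finitely many $C^2$ functions $V_*$ with $1/4\le|\nabla V_*|\le3$, $|\nabla^2V_*|\le C$ and $\Nop_pV_*\ge1/p$.
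\item[(ii)] Near $t=0$ we have $V=\sigma t$, with $1/2\le\sigma\le1$. Near $t=T$ the function $V$ is smooth, and $\partial_tV(\cdot,T)\le(1-1/p)\sigma$.
\item[(iii)] $[f(\cdot/\lambda)]\le p^{-4}$.
\item[(iv)] $\sum_I\sup_Ie^{hf/2}\le\lambda^{\alpha_p}$, where $I$ runs over the $\lambda^h$ cubes of side $1/\lambda$ that tile $[0,1]^h$, and $\alpha_p\to h/2$ as $p\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to fix a small $\eta>0$ and to construct $V$, for all $p$ large in terms of $\eta$, with the exponent $h/2+C\eta$ in (iv). One then lets $\eta$ tend to $0$ slowly as $p\to\infty$. Put $L=\eta p$ and $\kappa=512n$, and assume $e^{2\kappa\eta}\le2$.

\smallskip
\emph{A subsolution around a geodesic.} Let
$$s=-\tfrac12\log(|x|^2+e^{-2t}),\qquad\ell=t-s,\qquad\nu=1-e^{-2\ell},\qquad\gamma=\sqrt{\frac{\nu}{\eta+\nu}} .$$
The functions $\ell\pm s$ are Busemann functions. So $s$ and $\ell$ have bounded Hessians, and
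$$\Delta s=0,\quad\Delta\ell=h,\quad\langle\nabla s,\nabla\ell\rangle=0,\quad|\nabla s|^2=1-\nu,\quad|\nabla\ell|^2=\nu .$$
On the region $|x|\le1/2$, $1\le t\le2L$, where $0\le s,\ell\le2L$, define
$$v=G(s)-H(\ell),\qquad G'=e^{\eta s/p},\quad H'=\gamma e^{-\kappa\ell/p},\quad G(0)=H(0)=0 .$$
Then $1\le G'\le e^{2\eta^2}$, $\gamma/2\le\gamma e^{-2\kappa\eta}\le H'\le\gamma$, and
$$\nu H''=H'\big((1-\nu)(1-\gamma^2)-\kappa\nu/p\big).$$
In particular the Hessian of $H(\ell)$ is bounded by $C\gamma$, which tends to $0$ at the axis $x=0$. So $v$ is $C^2$ and $|\nabla^2v|\le C$. If $\nu\ge1/2$ then $H'^2\ge1/8$. From $|\nabla v|^2=G'^2(1-\nu)+H'^2\nu$ we therefore get $1/4\le|\nabla v|\le e^{2\eta^2}\le2$.

A direct computation gives $\Delta v=G''(1-\nu)-hH'-\nu H''\ge-nH'$ and
$$\nabla^2v(\nabla v,\nabla v)=\frac\eta pG'^3(1-\nu)^2+H'\nu(1-\nu)\big(G'^2-H'^2(2-\gamma^2)\big)+\frac\kappa pH'^3\nu^2 .$$
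Since $G'^2-H'^2(2-\gamma^2)\ge(1-\gamma^2)^2$, we find
$$\Nop_pv\ge\tfrac18\Big(\eta(1-\nu)^2+pH'\nu(1-\nu)(1-\gamma^2)^2+\kappa H'^3\nu^2\Big)-nH' .$$
If $\nu\ge1/2$, the third term gives $\Nop_pv\ge nH'\ge1/2$. If $\nu\le1/2$ and $\gamma\le\eta/(64n)$, the first term gives $\Nop_pv\ge\eta/64$. In the remaining case the second term is at least $c(\eta,n)p$, with $c(\eta,n)>0$. Hence $\Nop_pv\ge\eta/64$ for large $p$.

Note also that $H'\ge1-C\eta$ for $\ell\ge1$. Thus, for large $p$,
\begin{equation}\label{vb}
s-\ell\le v\le s-\ell+C\eta L .
\end{equation}

\emph{A periodic array.} Let $J=\lceil e^{\sqrt p}\,\rceil$. For $1\le t\le2L$ put
$$Y(x,t)=\max\{v(x-z,t):z\in J^{-1}\mathbb Z^h,\ |x-z|\le1/2\}-2 .$$
As $v$ decreases with $|x|$, the maximum is attained at the lattice points nearest to $x$. We have $|\nabla Y|\le e^{2\eta^2}$ and $|Y|\le Cp$. Let $\sigma=e^{-\eta^2}$. At $t=1$ we have $Y<0$. At $t=\sqrt p$ the nearest lattice point has $\ell\le C$, so $Y\ge\sqrt p-C$ by \eqref{vb}. Hence
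\begin{equation}\label{g1}
Y<\sigma t\ \text{ at }t=1,\qquad Y>\sigma t\ \text{ at }t=\sqrt p .
\end{equation}

\emph{Smoothing.} Let $g$ be a standard mollification of $Y(\cdot,L)$ at the Euclidean scale $p^3e^{-L}$. Two points of $\{t=L\}$ within this Euclidean distance are joined in $\{1\le t\le L\}$ by a path of length at most $6\log p+1$. Therefore
$$|g-Y(\cdot,L)|\le C\log p,\qquad e^{-L}|Dg|+e^{-2L}|D^2g|\le Cp^{-2}.$$
Choose $T\in[L+10\eta^2p,\ L+10\eta^2p+1]$ such that $\lambda=e^T$ is an integer, and set
$$R(x,t)=g(x)-p^{1/4}+\int_0^{t-L}e^{3\eta^2-\tau/(2p)}\,d\tau,\qquad L\le t\le T .$$
Then $1/2\le\partial_tR\le2$ and $\Nop_pR\ge1/4-C/p$. On $[L,L+\sqrt p\,]$ we have $\partial_tR\ge e^{5\eta^2/2}$, whereas $\partial_tY\le e^{2\eta^2}$. So, for large $p$,
\begin{equation}\label{g2}
R<Y\ \text{ at }t=L,\qquad R>Y\ \text{ at }t=L+\sqrt p .
\end{equation}

The points $1,\ \sqrt p,\ L,\ L+\sqrt p$ divide $[0,T]$ into five intervals. On them we define $V$ to be, in this order,
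$$\sigma t,\qquad\max\{\sigma t,Y\},\qquad Y,\qquad\max\{Y,R\},\qquad R .$$
Property (i) follows from \eqref{g1} and \eqref{g2}. Property (ii) holds because $\partial_tR(\cdot,T)\le e^{-2\eta^2}$, and (iii) holds because $[f(\cdot/\lambda)]\le Ce^{L-T}$.

By (iii), the oscillation of $f$ on each cube $I$ is at most $1$. Moreover $f\le Y(\cdot,L)+C\eta L$. Using \eqref{vb}, we obtain
$$\sum_I\sup_Ie^{hf/2}\le\lambda^he^{C\eta L}J^h\int_{|x|\le1/2}\Big(\frac{e^{-L}}{|x|^2+e^{-2L}}\Big)^{h/2}dx .$$
The integral is at most $CLe^{-hL/2}$, and $CLJ^h\le e^{\eta L}$ for large $p$. Since $L\le T\le(1+11\eta)L$, the sum is at most $\lambda^{h/2+C\eta}$.
\end{proof}

\noindent\textbf{The iteration.} Fix a smooth nondecreasing $\Phi:(0,\infty)\to(0,4]$ with $\Phi(m)=m$ for $m\le2$, $\Phi(m)\ge m$ on $[2,3]$, and $\Phi(m)=4$ for $m\ge3$. Let $p$ be large, $0<\varepsilon\le p^{-3}$ and $\tau\ge0$. Let $m:\R^h\to(0,4]$ be smooth, with
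\begin{equation}\label{flat}
[\log m(e^{-\tau}\cdot)]\le\varepsilon p^{-3}.
\end{equation}
A \emph{step} with parameters $(p,\varepsilon)$ defines
$$U(x,t)=1-m(x)\big(1-\varepsilon V(e^\tau x,t-\tau)\big),\qquad\tau\le t<\tau+T,$$
and replaces the pair $(\tau,m)$ by $(\tau+T,\hat m)$, where
$$\hat m=\Phi(\tilde m),\qquad\tilde m(x)=m(x)\big(1-\varepsilon f(e^\tau x)\big).$$
The function $\log\circ\,\Phi\circ\exp$ has bounded first and second derivatives. By (iii) and $\lambda\ge p$, the left side of \eqref{flat} for the new pair is at most $C\varepsilon p^{-4}$. So \eqref{flat} is preserved and the step can be repeated. Since $\varepsilon|V|\le Cp\varepsilon\le Cp^{-2}$, we have
\begin{equation}\label{low}
\hat m\ge e^{-C_1p\varepsilon}m
\end{equation}
for a constant $C_1$, which we take at least $8$. For the same reason, $m(x)=4$ implies $U(x,\cdot)<0$ and $\hat m(x)=4$.

Locally $U$ is the maximum of the functions $U_*$ obtained by putting $V_*$ in place of $V$. By \eqref{flat}, the gradient and Hessian of $U_*$, divided by $\varepsilon m$, differ from those of $V_*(e^\tau x,t-\tau)$ by at most $Cp^{-3}$. Hence (i) gives
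\begin{equation}\label{sub}
\Nop_pU_*>0,\qquad\varepsilon m/8\le|\nabla U_*|\le16\varepsilon .
\end{equation}

We start at $\tau=0$ with a smooth $m_0:\R^h\to[1,4]$ that equals $1$ near $0$ and $4$ outside a compact set. After a dilation it satisfies \eqref{flat}. We perform infinitely many steps, and we put $w=U^+$ for $t\ge0$ and $w=0$ for $t<0$.

Consider the interface between two steps. Where $\tilde m>1$, $U$ is negative on both sides. Where $\tilde m<2$, we have $\hat m=\tilde m$, so $U$ is continuous, and by (ii) $\partial_tU$ jumps upwards, from at most $\varepsilon m(1-1/p)\sigma$ to $\varepsilon\tilde m\sigma$. By the monotonicity of $\Aop$, the normal flux then jumps upwards too. Thus $w$ is locally Lipschitz, $0\le w<1$, and $w(0,t)>0$ for small $t>0$. Moreover, if $\mathcal Q(U_*)\ge0$ for all the pieces $U_*$, then $w$ is a weak subsolution on $\{w>0\}$, and hence on $\Hn$.

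The sets $\{m<4\}$ are bounded and decrease from step to step. Let $E\subset\R^h$ be the intersection of their closures. Then $E$ is compact, and $w$ vanishes near every point of $\partial_\infty\Hn\setminus E$.

To estimate $E$, consider $k$ consecutive steps with the same parameters, starting from a pair $(\tau,m)$ with $m\ge\mu$ for a constant $\mu>0$. Suppose that the final function $m$ is less than $4$ at $x$. Then $\hat m(x)\ge\tilde m(x)$ in each of these steps. As $1-\varepsilon f\ge e^{-\varepsilon(f+1)}$, it follows that
$$\sum_{j=0}^{k-1}f(\lambda^je^\tau x)\ge-k-\varepsilon^{-1}\log(4/\mu).$$
By (iv) and periodicity, the suprema of $\exp\big(\frac h2\sum_{j<k}f(\lambda^j\cdot)\big)$ over the cubes of side $\lambda^{-k}$ that tile a unit lattice cube add up to at most $\lambda^{\alpha_pk}$. Consequently $E$ is covered by at most
\begin{equation}\label{count}
C(m_0)\,e^{h\tau}\,(4/\mu)^{h/(2\varepsilon)}\,e^{hk/2}\,\lambda^{\alpha_pk}
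\end{equation}
closed cubes of side $e^{-\tau}\lambda^{-k}$.

\medskip
\noindent\textbf{From $w$ to a solution.} Suppose that $w$ is a subsolution for an unbounded $\Aop$, which will be $s^{p-1}$ in part (a) and linear for $s\ge1$ in part (b). Let $u_k$ be the minimizer of the associated strictly convex energy on $B_k(o)$ with boundary values $w$. By the comparison principle, $w\le u_k\le u_{k+1}\le1$ on $B_k(o)$. Put $u=\lim u_k$. Then $u\not\equiv 0$.

Given $\xi\in\partial_\infty\Hn\setminus E$, take a half-space with totally geodesic boundary on which $w=0$ and whose closure is a neighborhood of $\xi$. If $d$ is the distance to its boundary, the function
$$\int_d^\infty\Aop^{-1}\big(\Lambda\cosh^{-h}t\big)\,dt$$
is a positive solution in this half-space. For large $\Lambda$ it exceeds $1$ at $d=0$, so it lies above every $u_k$. Hence $u$ tends to $0$ at $\xi$.

In both parts we shall check that $|\nabla u_k|$ is bounded on $B_{k-1}(o)$, uniformly in $k$. Then $u$ is Lipschitz. Testing the equation for $u_k$ with $\zeta(u-u_k)$, where $\zeta$ is a cut-off, and using strict monotonicity, we see that $\nabla u_k\to\nabla u$ locally in measure. So $u$ is a solution. By the comparison principle, it cannot tend to $0$ on all of $\partial_\infty\Hn$.

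\medskip
\noindent\textbf{Proof of (a).} Use the parameters $(p,p^{-3})$ in every step. By \eqref{sub}, $w$ is $p$-subharmonic. Applying \eqref{count} with $\tau=0$, $\mu=1$ and $k\to\infty$, we get
$$\dim_HE\le\alpha_p+\frac{h}{2\log\lambda}\le\alpha$$
for large $p$. Since $0\le u_k\le1$ and $\Hn$ is homogeneous, the interior estimates of \cite{T} bound $\nabla u_k$ and a local H\"older norm of it on $B_{k-1}(o)$, uniformly in $k$. So $u\in C^1(\Hn)$, and a small positive multiple of $u$ has all the required properties.

\medskip
\noindent\textbf{Proof of (b).} Let $p_i=p_0+i$, with $p_0$ large. The numbers $\varepsilon_i\le p_i^{-3}$, decreasing to $0$, are chosen below. We group the steps into stages $i=0,1,2,\dots$ Stage $i$ starts at $t=\tau_i$. It consists of $k_i$ steps with parameters $(p_i,\varepsilon_i)$, followed by one \emph{transition}. The transition is defined like a step with $\varepsilon=\varepsilon_i$, but with $V$ replaced by
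$$F(t)=4p_i\big(1-e^{-t/(4p_i)}\big),\qquad 0\le t\le T_i'=4p_i\log(4\varepsilon_i/\varepsilon_{i+1}).$$

Transitions have the properties of steps that were used above. First, $0\le F\le4p_i$, so \eqref{low} holds, and where $m=4$ we have $U<0$ and $\hat m=4$. Next, $F'(0)=1$ and $\varepsilon_iF'(T_i')=\varepsilon_{i+1}/4$, so $\partial_tU$ jumps upwards at both ends. After the transition, the left side of \eqref{flat} is at most $C\varepsilon_ip_i^{-3}e^{-T_i'}\le\varepsilon_{i+1}p_{i+1}^{-3}$, so the next stage can start. Finally, since $e^{-t}\le F'(t)$, the gradient and Hessian of $U$, divided by $\varepsilon_imF'$, are within $Cp_i^{-3}$ of $\nabla F/F'$ and $\nabla^2F/F'$. Therefore, during the transition,
\begin{equation}\label{trans}
\Nop_PU>0\ \text{ for all }P\in[2,2p_i],\qquad|\nabla U|\ge\varepsilon_{i+1}m/8 .
\end{equation}

Set
$$\mu_0=1,\qquad\mu_{i+1}=\mu_i(\mu_i/4)^{2C_1p_i},\qquad k_i=\lceil\varepsilon_i^{-1}\log(4/\mu_i)\rceil .$$
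The numbers $\mu_i$ do not depend on the $\varepsilon_j$. By \eqref{low}, $m\ge\mu_i$ at the start of stage $i$ and $m\ge\mu_{i+1}$ throughout it. Consider the intervals
$$I_i=[\varepsilon_i\mu_{i+1}/8,\ 16\varepsilon_i]\subset I_i'=[\varepsilon_i\mu_{i+1}/16,\ 32\varepsilon_i].$$
We choose the $\varepsilon_i$ successively, so small that the $I_i'$ are disjoint subintervals of $(0,1)$ and
\begin{equation}\label{eps}
\tau_i\le k_i,\qquad\sum_{j\le i}p_j\log\frac{512}{\mu_{j+1}}\le\log\frac1{32\varepsilon_i}.
\end{equation}
This is possible because, once the earlier choices are made, $\tau_i$ grows only like $\log(1/\varepsilon_i)$.

Let $\lambda_i$ be the integer of Lemma \ref{block} for $p_i$. By \eqref{count} and \eqref{eps}, for each $i$ the set $E$ is covered by at most $C(m_0)e^{2hk_i}\lambda_i^{\alpha_{p_i}k_i}$ cubes of side at most $\lambda_i^{-k_i}$. Since $\lambda_i\to\infty$ and $\alpha_{p_i}\to h/2$, we conclude that $\dim_HE\le h/2$.

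We now define the operator. Take a smooth $P:(0,\infty)\to[2,\infty)$ with $P=p_i$ on $I_i$, $P\le p_i$ on $I_i'$, and $P=2$ outside $\bigcup_iI_i'$. Let
$$\Aop(s)=s\exp\Big(-\int_s^1\frac{P(t)-2}{t}\,dt\Big).$$
Then $1+s\Aop'(s)/\Aop(s)=P(s)$, and $\Aop(s)=s$ for $s\ge32\varepsilon_0$. For $32\varepsilon_{i+1}<s\le32\varepsilon_i$, \eqref{eps} gives $\Aop(s)\ge s^2$; if $i\ge1$, we also have $\Aop'(s)\le p_ie^{2-p_{i-1}}$, which tends to $0$. So $\Aop\in C^1[0,\infty)$ and \eqref{A} holds. In the steps of stage $i$ we have $|\nabla U_*|\in I_i$, and in its transition we have $P(|\nabla U|)\le p_{i+1}\le2p_i$. By \eqref{sub} and \eqref{trans}, $w$ is a subsolution for this operator.

For the gradient bound we use Bernstein's argument. Define $\Aop_i$ like $\Aop$, with $P$ replaced by $2$ on $I_j'$ for all $j>i$. The corresponding equation is smooth and uniformly elliptic. Its solution $v$ on $B_k(o)$ with boundary values $w$ is therefore smooth in the interior. It takes values in $[0,1]$ and is harmonic on $\{|\nabla v|>1\}$. Let $\zeta$ be a standard cut-off with compact support in a unit ball contained in $B_k(o)$. On $\{|\nabla v|>1\}$, Bochner's formula gives
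$$\Delta\big(\zeta^2|\nabla v|^2+C_2v^2\big)\ge(2C_2-C)|\nabla v|^2>0$$
for a suitable $C_2=C_2(n)$. By the maximum principle, $\zeta^2|\nabla v|^2\le1+C_2$. As $i\to\infty$ the energy densities converge uniformly, so these solutions form a minimizing sequence for $\Aop$ and converge weakly to $u_k$. Hence $|\nabla u_k|^2\le1+C_2$ on $B_{k-1}(o)$.

We have obtained a bounded Lipschitz solution $u\not\equiv0$ that tends to $0$ off $E$. Finally we modify $\Aop$ beyond the Lipschitz constant of $u$, keeping $\Aop'>0$, so that $\Aop(s)=K_0-1/s$ for large $s$. Then $u$ is still a solution, and $\Aop$ is bounded and satisfies \eqref{A} and \eqref{Sch}. The set $E$ is not removable, so Theorem \ref{main} gives $\dim_HE\ge h/2$. Therefore $\dim_HE=(n-1)/2$. \qed

\end{document}
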